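\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hm}{\mathcal{H}}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\dist}{\operatorname{dist}}

\title{Which equivalence relations have large partial transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marks, Rossegger and Slaman \cite{MRS} proved that a countable Borel
equivalence relation on Cantor space has a closed partial transversal of
positive Hausdorff measure, for every gauge of lower order than the identity.
We extend this to arbitrary analytic sets and to relations with uncountable
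classes. Let $A$ be an analytic subset of a $\sigma$-compact metric space,
not $\sigma$-finite for a Hausdorff measure with continuous gauge. We show
that every Borel map on $A$ is constant or injective on a compact set which
is still not $\sigma$-finite. Thus the associated forcing adds a minimal
real. The same dichotomy holds for Borel equivalence relations that are
classifiable by countable structures or hypersmooth, and it fails for the
summable relation $E_2$. The core argument adapts Liu's splitting lemma for
bushy trees \cite{Liu} to Hausdorff content.
\end{abstract}

\maketitle

\section{Introduction}

Silver \cite{Silver} proved that a Borel equivalence relation with
uncountably many classes has a perfect \emph{partial transversal}, that is,
a perfect set of pairwise inequivalent points. Vitali's relation shows that
such a set cannot always have positive Lebesgue measure. In \cite{MRS},
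Marks, Rossegger and Slaman showed that it can come close. If
$h(t)/t\to\infty$ as $t\to0$, then every countable Borel equivalence
relation on $2^\omega$ has a closed partial transversal of positive
$h$-Hausdorff measure, and every locally countable Borel quasi-order has a
closed antichain of positive $h$-Hausdorff measure. Their theorem concerns
the whole Cantor space and relations with countable classes. It leaves the
following open.

\begin{question*}
Let $A$ be an analytic set which is not $\sigma$-finite for some Hausdorff
measure. For which Borel equivalence relations on $A$ must there be either a
class or a compact partial transversal which is not $\sigma$-finite?
\end{question*}

This formulation is ours. It is the Hausdorff measure case of the
canonization problem studied by Kanovei, Sabok and Zapletal \cite{KSZ}, and
to our knowledge it has been open even for the partition into fibres of a
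continuous function. We show that the dichotomy holds for all Borel
relations that are classifiable by countable structures or hypersmooth
(Theorem \ref{th:silver}). It fails for $E_2$, the basic example outside
these two classes (Theorem \ref{th:E2}). The positive result holds for
every continuous gauge on every $\sigma$-compact metric space. This includes
the space of Davies and Rogers \cite{DR}, which has no subset of finite
positive measure. We do not treat discontinuous gauges or spaces that are
not $\sigma$-compact.

The case of the fibres of a Borel map is known as the ``one-to-one or
constant'' property, and it is closely tied to minimality in forcing. Sabok
and Zapletal \cite{SZ} and Pol and Zakrzewski \cite{PZ} proved it for many
$\sigma$-ideals generated by closed sets. Their positive sets are large in
the sense of category and may have Hausdorff measure zero. For the ideal of
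sets of $\sigma$-finite Hausdorff measure on a compact space, Steprāns and
Zapletal showed that the quotient forcing is proper, bounding and adds no
splitting reals \cite[Section 4.4]{Zapletal}. We show that it adds a minimal
real (Corollary \ref{cor:minimal}). All the positive results come from one
separation theorem (Theorem \ref{th:main}).

The method comes from the construction of minimal Turing degrees on bushy
trees \cite{KM}. Liu \cite[Lemma 3.4]{Liu} regards a Turing functional as
inducing a subadditive measure on its outputs. After dealing with point
masses, he divides the outputs among $j$ such measures so that each loses a
factor of order $j$. The loss is paid at levels where the tree is much
bushier than necessary. (A minimal degree of effective Hausdorff dimension
one has recently been obtained with bushy trees \cite{Coding}.) We follow
this plan with Hausdorff content in place of bushiness. The new difficulty
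is that the number of measures is known only after the affordable loss has
been fixed. We overcome it with the Borsuk--Ulam theorem, used as in the
theorem of Hobby and Rice \cite{HR} and in consensus halving \cite{SS}.
Passing to limits of covers, as in Lemmas \ref{lem:limit} and
\ref{lem:increasing}, is a classical device \cite{SionSjerve,Rogers}. We
close the introduction with notation and the notion of size used in the
proof.

\medskip
\noindent\textbf{Notations.}
Throughout, $X$ is a nonempty compact metric space and $h$ is a
\emph{gauge}: a continuous nondecreasing function on $[0,\infty)$ with
$h(0)=0$ and $h(t)>0$ for $t>0$. We write $|U|$ for the diameter of $U$. The
\emph{cost} of a countable family $\mathcal U$ of subsets of $X$ is
$\sum_{U\in\mathcal U}h(|U|)$. For $0<\delta\le\infty$, $\Hm_\delta(E)$ is
the infimum of the costs of the covers of $E$ by sets of diameter at most
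$\delta$, and $\Hm=\sup_\delta\Hm_\delta$ is the Hausdorff measure.

A set is \emph{small} if it is covered by countably many sets of finite
$\Hm$-measure, and \emph{big} otherwise. A big subset of a
$\sigma$-compact space has a big intersection with some compact set, so
assuming that $X$ is compact loses no generality. For descriptive set
theory we refer to \cite{Kechris}.

\begin{definition}
A family \emph{almost covers} $E$ if it covers all of $E$ except a small
set. Let $\varphi_\delta(E)$ be the infimum of the costs of the countable
families of sets of diameter at most $\delta$ that almost cover $E$. We
write $\varphi$ for $\varphi_\infty$.
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Each $\varphi_\delta$ is finite, monotone and countably subadditive,
and $\varphi_\delta\ge\varphi_{\delta'}$ when $\delta\le\delta'$.
\item $\varphi(E)=0$ if and only if $E$ is small.
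\item A set that includes uncountably many pairwise disjoint compact sets
of positive $\Hm$-measure is big.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) holds because $X$ is totally bounded and the small sets form a
$\sigma$-ideal. For item (2), suppose $\varphi(E)=0$. Choose almost covers
whose costs tend to $0$, and remove all their exceptional sets from $E$.
The diameters in these families tend to $0$, so what remains is
$\Hm$-null. The converse is immediate. For item (3), a small set is covered
by countably many Borel sets of finite measure, and each of them meets only
countably many of the given compact sets in positive measure.
\end{proof}

\begin{remark}
The inequality $\varphi(E)>c$ plays the role of being sufficiently bushy. If
$E$ is big, then $\varphi_\delta(E)\to\infty$ as $\delta\to0$. This
corresponds to the surplus of bushiness at high levels of a tree, and it is
what pays for splitting.
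\end{remark}

\section{Separating Borel maps}\label{sec:main}

This section is devoted to the following theorem. A family $\mathcal D$ of
compact sets is \emph{dense below} $A$ if every big analytic subset of $A$
includes a big member of $\mathcal D$.

\begin{theorem}\label{th:main}
Let $A\subseteq X$ be analytic and big. For each $n\in\omega$, let
$f_n,g_n$ be Borel maps from $A$ into a Polish space, and suppose that every
fibre of $f_n$ is small. Let $\mathfrak D$ be a countable, possibly empty,
collection of families that are dense below $A$. Then there is a compact
$K\subseteq A$ such that:
\begin{enumerate}
\item $f_n(x)\ne g_n(y)$ for all $n$ and all distinct $x,y\in K$;
\item for each $\mathcal D\in\mathfrak D$, finitely many members of
$\mathcal D$ cover $K$;
\item $K$ is the union of continuum many pairwise disjoint big compact sets.
\end{enumerate}
\end{theorem}

Nothing is assumed about the fibres of $g_n$. The essential new conclusion
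is item (1). Item (2) is a form of the properness and bounding theorem in
\cite[Section 4.4]{Zapletal}. Item (3) is classical in Euclidean space (see
\cite{Rogers}), and in compact spaces it is closely related to the theorem
on splitting reals quoted above. We prove all three together. Taking every
$f_n$ and $g_n$ to be the inclusion map recovers the fact that a big
analytic set has a big compact subset \cite{Davies,SionSjerve}.

We construct $K$ by a decreasing sequence of conditions. After composing
with Borel injections, we may assume that all $f_n,g_n$ take values in
$[0,1]$. Fix also a Borel injection $e:X\to[0,1]$. The graph of
$x\mapsto(e(x),f_0(x),g_0(x),\dots)$ over $A$ is analytic. Hence there is a
continuous surjection $\pi:\omega^\omega\to A$ such that $e\circ\pi$ and all
$f_n\circ\pi$, $g_n\circ\pi$ are continuous. Fix $c$ with $0<c<\varphi(A)$.

A \emph{condition} of \emph{height} $m$ is a family $p=(Z_s:s\in2^m)$ such
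that:
\begin{enumerate}
\item each $Z_s$ is a closed subset of $\omega^\omega$;
\item the sets $\pi(Z_s)$ are pairwise disjoint;
\item $\varphi(\pi(Z_s))>c$ for every $s$.
\end{enumerate}
We write $[p]=\bigcup_sZ_s$. A condition $(Z'_t:t\in2^{m'})$ \emph{extends}
$p$ if $m'\ge m$ and $Z'_t\subseteq Z_{t\uhr m}$ for all $t$. The initial
condition has height $0$ and consists of $\omega^\omega$.

There are four kinds of requirements. Here $n\in\omega$,
$\mathcal D\in\mathfrak D$, and $P,Q$ are disjoint members of a fixed
countable base of $X$.
\begin{align*}
\mathcal R_n:\ &\text{the height of $p$ is at least $n$};\\
\mathcal B_n:\ &\{z(n):z\in[p]\}\text{ is finite};\\
\mathcal S_{n,P,Q}:\ &f_n(x)\ne g_n(y)\text{ for all }
 x\in P\cap\pi([p])\text{ and }y\in Q\cap\pi([p]);\\
\mathcal C_{\mathcal D}:\ &\text{finitely many members of $\mathcal D$ cover }
 \pi([p]).
\end{align*}
Once a requirement is met, it is met by every extension. Section
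\ref{sec:absorb} shows that $\varphi$ is insensitive to a constant loss at
fine scales. Section \ref{sec:split} proves the splitting lemma, and
Section \ref{sec:fusion} meets the requirements.

\subsection{Absorbing a constant factor}\label{sec:absorb}

We aim at Lemma \ref{lem:absorb}. It rests on the following compactness
property of covers.

\begin{lemma}\label{lem:limit}
Let $0<a<a'$ and $0<\delta\le\infty$. For each $n$, let $\mathcal U_n$ be a
countable family of sets of diameter at most $\delta$, of cost at most $a$.
Then there are an infinite $\Lambda\subseteq\omega$ and a set $O$ with
$\Hm_{2\delta}(O)<a'$ that have the following property. For every $\eta>0$
and all sufficiently large $n\in\Lambda$, every member of $\mathcal U_n$ of
diameter at least $\eta$ is included in $O$.
\end{lemma}

\begin{proof}
List the closures of the members of $\mathcal U_n$ of positive diameter as
$U_{n,0},U_{n,1},\dots$, in order of nonincreasing diameter. If the list is
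finite, continue it with singletons. The nonempty compact subsets of $X$
form a compact space in the Hausdorff metric. So there is an infinite
$\Lambda$ along which $U_{n,i}$ converges to some $U_i$, for every $i$.

Diameters converge as well. Hence $|U_i|\le\delta$, and
$\sum_ih(|U_i|)\le a$ by the continuity of $h$ and Fatou's lemma. Choose
open sets $O_i\supseteq U_i$ with $|O_i|\le2\delta$ and
$\sum_ih(|O_i|)<a'$, and let $O=\bigcup_iO_i$. If $|U_{n,i}|\ge\eta$, then
$i<a/h(\eta)$. For each of these finitely many $i$, we have
$U_{n,i}\subseteq O_i$ for all large $n\in\Lambda$.
\end{proof}

\begin{lemma}\label{lem:increasing}
If $E_0\subseteq E_1\subseteq\cdots$ have union $E$, then
$\varphi_{2\delta}(E)\le\sup_n\varphi_\delta(E_n)$. In particular,
$\varphi(E)=\sup_n\varphi(E_n)$.
\end{lemma}

\begin{proof}
Let $a'>a>\sup_n\varphi_\delta(E_n)$. Choose families $\mathcal U_n$ of sets
of diameter at most $\delta$, of cost at most $a$, such that
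$\mathcal U_n$ almost covers $E_n$. Let $N$ be the union of the exceptional
sets, and let $\Lambda,O$ be given by Lemma \ref{lem:limit}.

Fix $k$ and $\eta>0$. For large $n\in\Lambda$, the set
$E_k\setminus(O\cup N)$ is covered by the members of $\mathcal U_n$ of
diameter less than $\eta$. Thus $\Hm(E_k\setminus(O\cup N))\le a$ for every
$k$. It follows that $E\setminus O$ is small, so
$\varphi_{2\delta}(E)\le\Hm_{2\delta}(O)<a'$.
\end{proof}

\begin{lemma}\label{lem:absorb}
Suppose $\varphi(E)>b>0$ and $M<\infty$. Then there are $\eta>0$ and a
finite family $\mathcal O$ of subsets of $X$ such that:
\begin{enumerate}
\item $\varphi_{2\eta}(E\setminus O)>M$ for every $O\in\mathcal O$;
\item for every countable family $\mathcal U$ of cost at most $b$, some
$O\in\mathcal O$ includes all members of $\mathcal U$ of diameter at least
$\eta$.
\end{enumerate}
\end{lemma}

\begin{remark}
The coarse part of a cheap cover has only finitely many shapes, up to a
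slight enlargement. Whichever shape it has, covering the rest of $E$ at a
fine scale is very expensive. A similar division into finitely many
possibilities at low levels and a large surplus at high levels is used in
\cite[Section 2.2]{Liu}.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:absorb}]
Fix $b<b'<b''<\varphi(E)$. We first show that for some $\eta>0$,
\begin{equation}\label{eq:eta}
\varphi_{2\eta}(E\setminus O)>M\quad\text{for every set $O$ with }
\Hm_\infty(O)<b'.
\end{equation}
Suppose not. Then for each $n\ge1$ there are a family $\mathcal U_n$ of cost
less than $b'$ and a family $\mathcal V_n$ of cost at most $M+1$ such that
the members of $\mathcal V_n$ have diameter at most $1/n$ and
$\mathcal U_n\cup\mathcal V_n$ almost covers $E$. Let $N$ be the union of
the exceptional sets. Apply Lemma \ref{lem:limit} to the families
$\mathcal U_n$, obtaining $\Lambda$ and $O$ with $\Hm_\infty(O)<b''$.

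For any $\eta>0$ and large $n\in\Lambda$, the set $E\setminus(O\cup N)$ is
covered by members of $\mathcal U_n\cup\mathcal V_n$ of diameter less than
$\eta$. Hence its $\Hm$-measure is at most $b'+M+1$. So $E\setminus O$ is
small and $\varphi(E)\le\Hm_\infty(O)<b''$, a contradiction. This proves
\eqref{eq:eta}.

Fix such an $\eta$ and an integer $k\ge b/h(\eta)$. Choose $\rho>0$ with
\[
h(t+2\rho)-h(t)<\frac{b'-b}{k+1}\qquad(0\le t\le|X|).
\]
Cover $X$ by finitely many sets of diameter at most $\rho$, called cells.
Let $\mathcal O$ consist of all unions $O$ of cells, including the empty
union, with $\Hm_\infty(O)<b'$. Item (1) follows from \eqref{eq:eta}.

For item (2), note that $\mathcal U$ has at most $k$ members of diameter at
least $\eta$. Replace each of them by the union of the cells it meets. This
adds at most $2\rho$ to its diameter, so the total cost stays below $b'$.
The union of the enlarged sets therefore belongs to $\mathcal O$.
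\end{proof}

\subsection{Splitting}\label{sec:split}

The core of the argument is Lemma \ref{lem:split}. We isolate its
topological part first. The Borsuk--Ulam theorem states that every
continuous odd map from the $N$-sphere to $\mathbb R^N$ has a zero
\cite{Matousek}.

\begin{lemma}\label{lem:borsuk}
Let $F\subseteq[0,1]$ be finite, and let $\mathcal G_1,\dots,\mathcal G_N$
be families of compact subsets of $[0,1]$. Suppose that whenever $U,U'$ are
disjoint open subsets of $(0,1)$ whose union is cofinite in $[0,1]$, each
$\mathcal G_i$ has a member included in $U$ or in $U'$. Then there are
disjoint open sets $U,U'\subseteq(0,1)\setminus F$ each of which includes a
member of every $\mathcal G_i$.
\end{lemma}

\begin{proof}
Let $S=\{a\in\mathbb R^{N+1}:|a_0|+\dots+|a_N|=1\}$. For $a\in S$, put
$t_j=\sum_{l<j}|a_l|$ and
\[
U(a)=\bigcup\{(t_j,t_{j+1}):a_j>0\}\setminus F.
\]
The sets $U(a)$ and $U(-a)$ are open and disjoint, and their union is
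cofinite in $[0,1]$. If a compact set is included in $U(a)$, then it is
included in $U(a')$ for all $a'$ close to $a$. Therefore
\[
D_i=\{a\in S:U(a)\text{ includes no member of }\mathcal G_i\}
\]
is closed. By hypothesis, $D_i$ is disjoint from $-D_i$.

Let $v_i(a)=\dist(a,D_i)-\dist(a,-D_i)$, or $v_i=0$ if $D_i$ is empty. Each
$v_i$ is continuous and odd, and does not vanish on $D_i\cup-D_i$. By the
Borsuk--Ulam theorem the $v_i$ have a common zero $a$. Take $U=U(a)$ and
$U'=U(-a)$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $f,g:A\to[0,1]$ be any maps such that every fibre of $f$ is small. For
$j<r$, let $E_j\subseteq A$ satisfy $\varphi(E_j)>c$, and let $P_j,Q_j$ be
disjoint subsets of $E_j$. Then there are disjoint compact sets
$V,W\subseteq[0,1]$ such that $\varphi(E'_j)>c$ for every $j<r$, where
\[
E'_j=\bigl(E_j\setminus(P_j\cup Q_j)\bigr)\cup
\bigl(P_j\cap f^{-1}(V)\bigr)\cup\bigl(Q_j\cap g^{-1}(W)\bigr).
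\]
\end{lemma}

\begin{remark}
Each coarse shape $O$ from Lemma \ref{lem:absorb} gives a subadditive
measure on $[0,1]$, obtained by pushing $\varphi_\eta$ on $E_j\setminus O$
forward by $f$ or $g$. We have to leave a reasonable share to each of them.
As in \cite[Lemma 3.4]{Liu}, point masses are set aside first and the rest
is then divided. A loss proportional to the number of measures would be too
much here, since that number depends on $\eta$, and $\eta$ depends on the
surplus $M$. Lemma \ref{lem:borsuk} makes the loss an absolute constant.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Fix $b$ with $c<b<\min_j\varphi(E_j)$. Apply Lemma \ref{lem:absorb} to each
$E_j$ with this $b$ and with $M=7b$, obtaining $\eta_j$ and $\mathcal O_j$.
Call $(j,O)$ a \emph{test} if $j<r$ and $O\in\mathcal O_j$. There are
finitely many tests. It suffices to find $V,W$ such that
\begin{equation}\label{eq:test}
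\varphi_{\eta_j}(E'_j\setminus O)>b\quad\text{for every test }(j,O).
\end{equation}
Indeed, suppose that a family of cost at most $b$ almost covers $E'_j$. Some
$O\in\mathcal O_j$ includes all its members of diameter at least $\eta_j$.
The other members almost cover $E'_j\setminus O$, contrary to
\eqref{eq:test}. Hence \eqref{eq:test} gives $\varphi(E'_j)\ge b>c$.

Fix a test $(j,O)$, and write $\eta=\eta_j$ and $R=E_j\setminus O$. Since
$\varphi_{2\eta}(R)>7b$, subadditivity shows that one of the following cases
holds. We assign the test to the first case that applies.

\medskip
\noindent\textbf{Case 1.}
$\varphi_{2\eta}(R\setminus(P_j\cup Q_j))>b$.

Then \eqref{eq:test} holds for this test whatever $V$ and $W$ are.

\medskip
\noindent\textbf{Case 2.}
$\varphi_{2\eta}(R\cap Q_j\cap g^{-1}(F'))>b$ for some finite
$F'\subseteq[0,1]$.

Choose such an $F'$. Then \eqref{eq:test} holds for this test as soon as
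$F'\subseteq W$.

\medskip
\noindent\textbf{Case 3.}
$\varphi_{2\eta}(R\cap P_j)>3b$ or $\varphi_{2\eta}(R\cap Q_j)>3b$.

Let $(T,u)$ be $(R\cap P_j,f)$ if the first inequality holds, and
$(R\cap Q_j,g)$ otherwise. For every finite $F'\subseteq[0,1]$ we have
\[
\varphi_{2\eta}(T\cap u^{-1}(F'))\le b.
\]
In the first alternative this is because the fibres of $f$ are small, and in
the second it is because Case 2 does not apply. Let
\[
\mathcal G=\{C\subseteq[0,1]:C\text{ is compact and }
\varphi_\eta(T\cap u^{-1}(C))>b\}.
\]
We check that $\mathcal G$ satisfies the hypothesis of Lemma
\ref{lem:borsuk}. Suppose that $U\cup U'$ is cofinite and that neither of
the open sets $U,U'$ includes a member of $\mathcal G$. Each of them is an
increasing union of compact sets. By Lemma \ref{lem:increasing},
\[
\varphi_{2\eta}(T\cap u^{-1}(U))\le b\quad\text{and}\quad
\varphi_{2\eta}(T\cap u^{-1}(U'))\le b.
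\]
The finitely many remaining points contribute at most $b$. So
$\varphi_{2\eta}(T)\le3b$, a contradiction.

\medskip
Now let $F$ be the union of the finite sets chosen in Case 2. Apply Lemma
\ref{lem:borsuk} to $F$ and the families $\mathcal G$ from Case 3, obtaining
$U$ and $U'$. From each family choose one member inside $U$ and one member
inside $U'$. Let $V$ be the union of the former, and let $W$ be the union of
$F$ and the latter. These sets are compact and disjoint, and
\eqref{eq:test} holds in all three cases.
\end{proof}

\subsection{Meeting the requirements}\label{sec:fusion}

One more lemma is needed, for the requirements $\mathcal C_{\mathcal D}$.

\begin{lemma}\label{lem:dense}
Let $\mathcal D$ be dense below $A$, and let $E\subseteq A$ be analytic with
$\varphi(E)>c$. Then $\varphi(E\cap D)>c$ for some finite union $D$ of
members of $\mathcal D$.
\end{lemma}

\begin{proof}
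Let $\mathcal W$ be a countable base of $X$ that contains $\emptyset$ and is
closed under finite unions. For each $O\in\mathcal W$, the supremum of
$\varphi((E\cap D)\setminus O)$ over countable unions $D$ of members of
$\mathcal D$ is attained. Since $\mathcal W$ is countable, a single
countable union $D^*$ attains all these suprema. By Lemma
\ref{lem:increasing}, it is enough to show that $\varphi(E\cap D^*)>c$.

Otherwise $E\cap D^*$ is almost covered by a family $(U_i)$ of cost less
than $\varphi(E)$. Every set has compact closure, so it lies in a member of
$\mathcal W$ of only slightly larger diameter. We may therefore assume that
$U_i\in\mathcal W$. The analytic set $E\setminus\bigcup_iU_i$ is big, so it
includes a big $D'\in\mathcal D$. With $O_m=\bigcup_{i<m}U_i$, the choice of
$D^*$ gives
\[
0<\varphi(D')\le\varphi\bigl((E\cap(D^*\cup D'))\setminus O_m\bigr)
=\varphi\bigl((E\cap D^*)\setminus O_m\bigr)\le\sum_{i\ge m}h(|U_i|).
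\]
The right side tends to $0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:extend}
For each requirement, every condition has an extension that meets it.
\end{lemma}

\begin{proof}
Let $p=(Z_s:s\in2^m)$ and $E_s=\pi(Z_s)$.

For $\mathcal R_n$ it suffices to raise the height by one. Apply Lemma
\ref{lem:split} with $f=g=e$ to all the triples $(E_s,E_s,\emptyset)$ and
$(E_s,\emptyset,E_s)$. Put
\[
Z_{s0}=Z_s\cap(e\circ\pi)^{-1}(V),\qquad
Z_{s1}=Z_s\cap(e\circ\pi)^{-1}(W).
\]
These sets are closed. Their images are the disjoint sets
$E_s\cap e^{-1}(V)$ and $E_s\cap e^{-1}(W)$, both of which have
$\varphi>c$.

For $\mathcal B_n$, replace $Z_s$ by $\{z\in Z_s:z(n)\le k\}$. By Lemma
\ref{lem:increasing}, this gives a condition when $k$ is large.

For $\mathcal S_{n,P,Q}$, apply Lemma \ref{lem:split} with $f=f_n$ and
$g=g_n$ to the triples $(E_s,E_s\cap P,E_s\cap Q)$. Replace $Z_s$ by the set
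of $z\in Z_s$ such that
\[
\pi(z)\in P\Rightarrow f_n(\pi(z))\in V\quad\text{and}\quad
\pi(z)\in Q\Rightarrow g_n(\pi(z))\in W.
\]
This set is closed because $P$ and $Q$ are open, and its image is $E'_s$.
The requirement is met because $V\cap W=\emptyset$.

For $\mathcal C_{\mathcal D}$, apply Lemma \ref{lem:dense} to each $E_s$,
obtaining a compact set $D_s$, and replace $Z_s$ by $Z_s\cap\pi^{-1}(D_s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:extend}, there are conditions
$p_k=(Z^k_s:s\in2^{m_k})$, each extending the previous one, such that every
requirement is met by some $p_k$. Put
\[
L=\bigcap_k[p_k],\qquad K=\pi(L),\qquad
L_\xi=\bigcap_kZ^k_{\xi\uhr m_k}\quad(\xi\in2^\omega).
\]
The set $L$ is closed and bounded in each coordinate, so $L$ and $K$ are
compact. Item (1) follows from the requirements $\mathcal S_{n,P,Q}$, since
distinct points have disjoint basic neighbourhoods. Item (2) follows from
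the requirements $\mathcal C_{\mathcal D}$.

The compact sets $\pi(L_\xi)$ are pairwise disjoint, and their union is $K$.
We show that each has positive measure. Let $O\supseteq\pi(L_\xi)$ be open.
Suppose that for every $k$ there is $z_k\in Z^k_{\xi\uhr m_k}$ with
$\pi(z_k)\notin O$. The requirements $\mathcal B_n$ imply that a subsequence
of $(z_k)$ converges. Its limit lies in $L_\xi$ and is mapped outside $O$,
which is impossible. Hence $O$ includes some $\pi(Z^k_{\xi\uhr m_k})$, and
so $\Hm_\infty(O)>c$. Any cover can be made open at an arbitrarily small
extra cost. Therefore $\Hm_\infty(\pi(L_\xi))\ge c$.

For $\zeta\in2^\omega$, let $K_\zeta$ be the union of the sets $\pi(L_\xi)$
such that $\xi(2i)=\zeta(i)$ for all $i$. It is the image of a closed subset
of $L$, so it is compact. It is big by Lemma \ref{lem:basic}(3). The sets
$K_\zeta$ partition $K$, which proves item (3).
\end{proof}

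\section{Large partial transversals}

We now turn to the question from the introduction. An equivalence relation
$E$ on $A$ is \emph{hypersmooth} if it is an increasing union of relations
of the form $f_n(x)=f_n(y)$, where each $f_n$ is a Borel map into a Polish
space. It is \emph{classifiable by countable structures} if there is a Borel
map $u$ from $A$ to the structures on $\omega$ in a countable relational
language such that $x\mathrel Ey$ if and only if $u(x)\cong u(y)$. The
second class contains all countable Borel equivalence relations.

\begin{theorem}\label{th:silver}
Let $A\subseteq X$ be analytic and big. Let $E$ be a Borel equivalence
relation on $A$ which is hypersmooth or classifiable by countable
structures. Then there is a big compact $K\subseteq A$ whose points are
either all equivalent or pairwise inequivalent.
\end{theorem}

\begin{remark}
For hypersmooth relations this is immediate from Theorem \ref{th:main}. For
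structures we pass to the first level of the Scott analysis at which types
cannot be made constant. At that level a type is coded by a real. Isomorphic
structures realize the same types, though at different tuples, and this is
why Theorem \ref{th:main} has two sequences of maps. Reductions of this kind
are familiar from \cite{KSZ}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:silver}]
A big class is analytic, so it includes a big compact set. We may thus
assume that every class is small.

\medskip
\noindent\textbf{Case 1.} $E$ is hypersmooth.

Each fibre of $f_n$ lies in one class, so it is small. Apply Theorem
\ref{th:main} with $g_n=f_n$.

\medskip
\noindent\textbf{Case 2.} $E$ is classified by $u$.

For $x\in A$, $\bar a\in\omega^{<\omega}$ and $\beta<\omega_1$, define the
type $\tau_\beta(x,\bar a)$ by recursion on $\beta$. It is the pair
consisting of the quantifier-free type of $\bar a$ in $u(x)$ and the set
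\begin{equation}\label{eq:types}
\{(\gamma,\tau_\gamma(x,\bar ak)):\gamma<\beta,\ k\in\omega\}.
\end{equation}
By induction, the relation $\tau_\beta(x,\bar a)=\tau_\beta(y,\bar b)$ is
Borel in $x,y$, and isomorphisms preserve types.

First we find $\alpha<\omega_1$ such that
\begin{equation}\label{eq:alpha}
\tau_\alpha(x,\emptyset)=\tau_\alpha(y,\emptyset)\ \Longrightarrow\
x\mathrel Ey.
\end{equation}
Let $T(x,y)$ be the tree of finite sequences of pairs $(k_i,l_i)$ that form
a partial isomorphism from $u(x)$ to $u(y)$ and satisfy $k_{2i}=i$ and
$l_{2i+1}=i$ whenever these entries are defined. It has an infinite branch
exactly when $x\mathrel Ey$. If
$\tau_\beta(x,\emptyset)=\tau_\beta(y,\emptyset)$, an induction shows that
it has rank at least $\beta$. Since $E$ is Borel, the trees $T(x,y)$ with
$x,y$ inequivalent form an analytic set of well-founded trees. By the
boundedness theorem, their ranks are less than some $\alpha<\omega_1$. This
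gives \eqref{eq:alpha}.

Call $\beta$ \emph{wild} if, for some $\bar a$ and some big analytic
$B\subseteq A$, the map $x\mapsto\tau_\beta(x,\bar a)$ has small fibres on
$B$. By \eqref{eq:alpha}, $\alpha$ is wild. Let $\beta$ be the least wild
ordinal, with witnesses $\bar a$ and $B$.

For $\gamma<\beta$ and $\bar b\in\omega^{<\omega}$, let
$\mathcal D_{\gamma,\bar b}$ be the family of compact subsets of $B$ on
which $\tau_\gamma(\cdot,\bar b)$ is constant. This family is dense below
$B$. Indeed, $\gamma$ is not wild, so on any big analytic subset of $B$ some
fibre is big, and that fibre includes a big compact set. Theorem
\ref{th:main}(2), applied with inclusion maps, now gives a big compact
$B'\subseteq B$ on which each $\tau_\gamma(\cdot,\bar b)$ with
$\gamma<\beta$ takes finitely many values.

For $x\in B'$, all the sets \eqref{eq:types} at level $\beta$ are therefore
subsets of one countable set $C$, and membership of each element of $C$ is a
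Borel condition on $x$. Thus the maps $g_{\bar b}(x)=\tau_\beta(x,\bar b)$
may be regarded as Borel maps from $B'$ into a Polish space. The map
$f=g_{\bar a}$ has small fibres. Apply Theorem \ref{th:main} to $B'$ and the
countably many pairs $(f,g_{\bar b})$, obtaining $K$. If $x,y\in K$ are
equivalent, an isomorphism sends $\bar a$ to some $\bar b$, so
$f(x)=g_{\bar b}(y)$. Hence $x=y$.
\end{proof}

\begin{corollary}\label{cor:maps}
Let $A\subseteq X$ be analytic.
\begin{enumerate}
\item If $A$ is big, every Borel map from $A$ into a Polish space is
constant or injective on a big compact set.
\item If $A$ is big and $R\subseteq X\times X$ is Borel with countable
vertical sections, there is a big compact $K\subseteq A$ such that
$(x,y)\notin R$ for all distinct $x,y\in K$.
\item If $E$ is as in Theorem \ref{th:silver}, then the Hausdorff dimension
of $A$ is the supremum of the dimensions of the classes and the compact
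partial transversals of $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (1) is a special case of Theorem \ref{th:silver}. For item (2), the
Lusin--Novikov theorem gives Borel maps $g_n:X\to X$ whose graphs cover $R$.
Apply Theorem \ref{th:main} with each $f_n$ the inclusion. For item (3), if
$0<s<\dim_HA$, then $A$ is big for the gauge $t^s$, and a set that is big
for this gauge has dimension at least $s$.
\end{proof}

Item (2) contains the theorem of \cite{MRS}, since $2^\omega$ is big when
$h(t)/t\to\infty$. Item (1) shows, for example, that if $1<s<\dim_HA$ for an
analytic set $A$ in the plane, then $A$ includes the graph of a continuous
function on a compact subset of the line, and this graph has dimension at
least $s$.

Let $\mathbb P$ be the set of big Borel subsets of $X$, ordered by
inclusion. A generic filter consists of the conditions that contain a
certain point $\dot x$ \cite[Section 2.1]{Zapletal}. This point is new
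because singletons are small.

\begin{corollary}\label{cor:minimal}
$\mathbb P$ forces that every real $r$ satisfies $r\in V$ or
$\dot x\in V[r]$.
\end{corollary}

\begin{proof}
Let $B\in\mathbb P$ and let $\dot r$ name an element of $2^\omega$. For each
$n$, the big compact sets that decide $\dot r(n)$ form a family dense below
$B$. By Theorem \ref{th:main}, some big compact $K\subseteq B$ is covered by
finitely many members of each family. Let $f(x)(n)=1$ if $x$ belongs to one
of the chosen members that force $\dot r(n)=1$, and let $f(x)(n)=0$
otherwise. Then $f$ is Borel and $K$ forces $\dot r=f(\dot x)$.

By Corollary \ref{cor:maps}(1), $f$ is constant or injective on a stronger
condition. In the first case that condition forces $\dot r\in V$. In the
second case $f$ has a Borel inverse there, and by absoluteness the condition
forces $\dot x\in V[\dot r]$.
\end{proof}

Finally, Theorem \ref{th:silver} does not extend to all Borel equivalence
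relations. Give $2^\omega$ the metric in which a cylinder $[\sigma]$ has
diameter $2^{-|\sigma|}$, where $|\sigma|$ is the length of $\sigma$. Let
\[
x\mathrel{E_2}y\iff\sum_{i:\,x(i)\ne y(i)}\frac1{i+1}<\infty.
\]
We use Frostman's lemma in the following form \cite[Section 3.1]{BP}. If
$K\subseteq2^\omega$ is compact and $\Hm(K)>0$, then there are a probability
measure $\mu$ on $K$ and a constant $C$ such that
$\mu[\sigma]\le Ch(2^{-|\sigma|})$ for all $\sigma$. The coupling in the
next proof is Marton's \cite{Marton}.

\begin{theorem}\label{th:E2}
Let $h(t)=t\log_2(4/t)$ for $0<t\le1$. Then $2^\omega$ is big, but every
class and every compact partial transversal of $E_2$ is $\Hm$-null.
\end{theorem}

\begin{proof}
Since $h(t)/t\to\infty$, a set of finite $\Hm$-measure is Lebesgue null.
Hence $2^\omega$ is big.

If $x\mathrel{E_2}y$, then $x$ and $y$ differ on a set of density zero. So
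for all large $n$, the string $y\uhr n$ is within Hamming distance $n/20$ of
$x\uhr n$. There are at most $2^{n/2}$ such strings, and the cost of their
cylinders is at most $2^{n/2}(n+2)2^{-n}$, which tends to $0$. The class of
$x$ is thus a countable union of null sets.

Now let $K$ be compact with $\Hm(K)>0$, and take $\mu$ from Frostman's
lemma. It has no atoms, so we can condition it on two disjoint cylinders of
positive measure. This gives probability measures $\mu_0,\mu_1$ on disjoint
subsets of $K$ and a constant $C$ with
\[
\mu_l[\sigma]\le C(|\sigma|+2)2^{-|\sigma|}\qquad(l=0,1).
\]
Put $p_l(\sigma)=\mu_l[\sigma1]/\mu_l[\sigma]$ when $\mu_l[\sigma]>0$. Let
$\theta_0,\theta_1,\dots$ be independent and uniform on $[0,1)$. Define
random points $x_0,x_1$ by letting $x_l(i)=1$ exactly when
$\theta_i<p_l(x_l\uhr i)$. Then $x_l$ has law $\mu_l$. In particular, $x_0$
and $x_1$ are almost surely distinct points of $K$.

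Write $d_{l,i}=|p_l(x_l\uhr i)-1/2|$. Pinsker's inequality and the chain
rule for relative entropy give
\[
2\sum_{i<n}\mathbb E\,d_{l,i}^2\le
\sum_{\sigma\in2^n}\mu_l[\sigma]\ln\bigl(2^n\mu_l[\sigma]\bigr)
\le\ln\bigl(C(n+2)\bigr).
\]
The probability that $x_0(i)\ne x_1(i)$ is at most
$\mathbb E\,d_{0,i}+\mathbb E\,d_{1,i}$. By the Cauchy--Schwarz inequality,
the expected number of disagreements with $2^k\le i+1<2^{k+1}$ is therefore
$O(\sqrt{(k+1)2^k})$. Consequently
\[
\mathbb E\sum_{i:\,x_0(i)\ne x_1(i)}\frac1{i+1}
=O\Bigl(\sum_k\sqrt{(k+1)2^{-k}}\Bigr)<\infty.
\]
So $x_0\mathrel{E_2}x_1$ almost surely, and $K$ is not a partial
transversal.
\end{proof}

This example uses a gauge very close to the identity. We do not know whether
the statement about dimension in Corollary \ref{cor:maps}(3) holds for every
Borel equivalence relation.

\end{document}
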